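\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\emptyword}{\varepsilon}
\newcommand{\rel}[1]{\mathcal{#1}}
\newcommand{\elt}[1]{\overline{#1}}

\begin{document}

\title{Finite complete rewriting systems\\ and free factors of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rewriting system is complete if it is confluent and noetherian. This
paper gives a negative answer to the question of whether the free
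factors of a monoid with a finite complete rewriting system must also
have such systems. A finitely presented submonoid $M$ of a right-angled
Artin group is constructed that has no finite complete rewriting system
over any generating set, although $M \ast \zset$ has one. Among monoids
with finite complete rewriting systems, those that can replace $\zset$
here are shown to be exactly those with a non-trivial one-sided unit.
It is also proved that the property passes neither to direct factors
nor to submonoids of index two.
\end{abstract}

\section{Introduction}

A finite complete rewriting system solves the word problem of the
monoid it presents by reducing every word to a unique normal form. A
monoid may have such a system over one finite generating set and not
over another \cite{kapur_narendran}, which makes it difficult to prove
that none exists. The usual tools are Squier's homological finiteness
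condition \cite{squier} and finite derivation type \cite{sok}; see
\cite{otto_kobayashi} for a survey.

If two monoids have finite complete rewriting systems, the disjoint
union of these systems is one for their free product. The \emph{free
factor problem} asks for the converse: if $M \ast K$ has a finite
complete rewriting system, must $M$ have one? Otto proved that finite
derivation type passes to free factors \cite{otto_modular}. Pride \&
Wang \cite{pw_rewriting} answered the problem positively for monoids
without non-trivial one-sided units; see also \cite{cgm}. As far as we
know, this has remained the best result. The problem is tied to a
second one. For groups, having a finite complete rewriting system
passes to finite extensions \cite{groves_smith}, but it is unknown
whether it passes to subgroups of finite index. Pride \& Wang
\cite{pw_index} showed that if $H$ has index $n$ in a group with such a
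system, then $H \ast F_{n-1}$ has one, where $F_{n-1}$ is free of rank
$n-1$. Rewriting systems for free products with free groups also figure
in recent work of Gray \& Linton \cite{gray_linton}.

This paper shows that the free factor problem for monoids has a
negative answer. By Otto's theorem, finite derivation type cannot
detect a counterexample. We use instead an idea of Cain \& Maltcev
\cite[\S\S~6--7]{cm_markov}: the normal forms of a rewriting system
constitute a Markov language, and by pumping loops one can show that a
closure property of such languages fails over every generating set,
even when regular languages of unique representatives exist. They treat
prefix-closure. The property treated here is that of being defined by
finitely many forbidden factors, which is introduced along with other
preliminaries in \S~\ref{sec:prelim}.

The example $M$, which has twenty generators and thirteen relations, is
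defined in \S~\ref{sec:monoid} and embedded into a right-angled Artin
group. That $M$ has no finite complete rewriting system is proved in
\S~\ref{sec:negative} (Theorem~\ref{thm:negative}). Nevertheless, as
\S~\ref{sec:labels} explains, words can be rewritten to normal form
once their positions carry labels from a finite set.

The remaining sections store these labels in a second monoid. In
\S~\ref{sec:free} it is shown that, for $K$ with a finite complete
rewriting system, $M \ast K$ has such a system if and only if $K$ has a
non-trivial one-sided unit (Theorem~\ref{thm:free}). So the restriction
on units in the result of Pride \& Wang is sharp. Direct factors are
treated in \S~\ref{sec:direct} and submonoids of finite index in
\S~\ref{sec:index}, and in both cases the property again fails to be
inherited. All three counterexamples can be taken to be submonoids of
groups. The corresponding questions for groups themselves are not
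settled here.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and monoids}

When an alphabet represents a generating set for a monoid, $\elt{w}$
denotes the element represented by the word $w$. The bar is omitted
where no confusion can result. The length of $w$ is $|w|$, the empty
word is $\emptyword$, and a \defterm{factor} of a word is a contiguous
subword. A monoid \defterm{has a non-trivial one-sided unit} if it
contains elements $p,q \neq 1$ with $pq = 1$. Free products are monoid
free products, so each element is uniquely an alternating product of
non-identity elements of the factors, called its \defterm{syllables}.

\subsection{Rewriting systems}

A \defterm{rewriting system} $(D,\rel{T})$ consists of a finite
alphabet $D$ and a set $\rel{T}$ of rules $\ell \to r$, where
$\ell,r \in D^*$. One writes $u\ell v \Rightarrow urv$ for a single
application of a rule, and calls a word \defterm{irreducible} if no
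rule applies to it. The system is \defterm{noetherian} if there is no
infinite sequence of applications, \defterm{confluent} if any two
descendants of a word have a common descendant, and \defterm{complete}
if it is both. Newman's lemma states that a noetherian relation is
confluent provided that any two \emph{immediate} descendants of an
element have a common descendant; see \cite[Ch.~1]{book_otto}. A monoid
\defterm{has} a finite complete rewriting system if it is presented by
one, over any finite alphabet.

\begin{lemma}
\label{lem:criterion}
Let $D$ represent a generating set for a monoid $N$, and let
$(D,\rel{T})$ be a noetherian rewriting system whose rules hold in $N$.
If distinct irreducible words represent distinct elements, then
$(D,\rel{T})$ is complete and presents $N$.
\end{lemma}

\begin{proof}
Each word reduces to an irreducible word representing the same element.
Hence any two words representing the same element reduce to the same
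word, which gives both assertions.
\end{proof}

\subsection{Markov languages of finite type}

Following \cite{cm_markov}, a \defterm{Markov language} for a monoid
$N$ is a prefix-closed regular language, over a finite alphabet $D$
representing a generating set, that maps bijectively onto $N$. Say that
it is \defterm{of finite type} if it equals $D^* - D^*FD^*$ for some
finite set $F$. Such a language is closed under taking factors. The
irreducible words of a finite complete rewriting system form a Markov
language of finite type, with $F$ the set of left-hand sides.

\begin{lemma}
\label{lem:ideal}
Let $P$ be a submonoid of $N$ such that $gh \in P$ implies $g,h \in P$.
If $N$ admits a Markov language of finite type, then so does $P$.
\end{lemma}

\begin{proof}
A word represents an element of $P$ exactly when all its letters do.
So it suffices to forbid the remaining letters.
\end{proof}

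\section{The monoid $M$}
\label{sec:monoid}

\begin{definition}
Let $I = \{1,-1\}$ and $J = \{1,2,3\}$, and let
\[
A = \{a,b\} \cup \{c_{i,j},\, x_{i,j},\, y_{i,j} : i \in I,\ j \in J\}.
\]
Let $M$ be the monoid generated by $A$ subject to the relations
\begin{align}
c_{i,j}\,a &= b\,c_{i,j} && (i \in I,\ j \in J), \label{eq:slide}\\
x_{i,j}\,c_{i,j} &= x_{i,1}\,c_{i,1} && (i \in I,\ j \in \{2,3\}), \label{eq:left}\\
c_{-1,j}\,y_{-1,j} &= c_{1,j}\,y_{1,j} && (j \in J). \label{eq:right}
\end{align}
\end{definition}

Let $X = \{x_{i,j}\}$ and $Y = \{y_{i,j}\}$, and call $i$ the
\defterm{sign} of $x_{i,j}$. All words over $A$ representing an element
$m$ have the same length, denoted $\lambda(m)$. They also have their
letters from $X$ in the same positions and with the same signs.

No relation applies to any of the words $b^n$, $x_{i,j}b^n$, $a^n$,
$a^ny_{i,j}$. The words equal in $M$ to $b^nc_{i,j}$ are precisely the
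words $b^kc_{i,j}a^{n-k}$ with $0 \leq k \leq n$. Furthermore,
\begin{equation}
\label{eq:long}
x_{i,j}\,b^nc_{i,j} = x_{i,1}\,c_{i,1}\,a^n
\qquad\text{and}\qquad
c_{i,j}\,a^ny_{i,j} = b^nc_{1,j}\,y_{1,j},
\end{equation}
so the first of these elements is independent of $j$ and the second is
independent of $i$.

The next result shows in particular that $M$ is cancellative. The
arguments about rewriting systems do not depend on it.

\begin{proposition}
\label{prop:embed}
The monoid $M$ embeds into the right-angled Artin group
$(\zset \times F_5) \ast F_6$.
\end{proposition}

\begin{proof}
Let $H$ be the HNN extension of the free group on $a,b$ with six stable
letters $c_{i,j}$ and relations $c_{i,j}ac_{i,j}^{-1} = b$. Let $G$ be
the free product of $H$ with the free group on symbols $\xi_i$
($i \in I$) and $\eta_j$ ($j \in J$). On eliminating $b$, the relations
of $H$ say that $a$ commutes with each $c_{1,1}^{-1}c_{i,j}$. So
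$G \cong (\zset \times F_5) \ast F_6$. Define a homomorphism $M \to G$
by fixing $a$, $b$, $c_{i,j}$ and putting
\[
x_{i,j} \mapsto \xi_i\,c_{i,j}^{-1}, \qquad
y_{i,j} \mapsto c_{i,j}^{-1}\,\eta_j.
\]

Suppose that $u,u' \in A^*$ have the same image. Cut both words just
before each letter from $X$ and just after each letter from $Y$,
allowing empty pieces. The $\xi_i$ and $\eta_j$ occur only positively
in the images. Hence, by the normal form theorem for free products, the
two images contain the same sequence of these symbols, separated by the
same elements of $H$. It therefore suffices to compare corresponding
pieces. So assume that $u = xvy$ and $u' = x'v'y'$, where $v,v'$
contain no letter from $X \cup Y$, where $x,x'$ are both absent or are
letters from $X$ of the same sign, and where $y,y'$ are both absent or
are letters from $Y$ with the same second subscript. Then
\begin{equation}
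\label{eq:hnn}
\alpha^{-1}v\gamma^{-1} = \alpha'^{-1}v'\gamma'^{-1} \quad\text{in } H,
\end{equation}
where $\alpha,\alpha',\gamma,\gamma'$ are the stable letters with the
subscripts of $x,x',y,y'$, and are absent when those letters are.

By Britton's lemma \cite[\S~IV.2]{lyndon_schupp}, reduced words for the
same element of $H$ have the same sequence of stable letters. Suppose
that $\alpha \neq \alpha'$. If $v$ has no prefix in $b^*\alpha$, then
the left side of \eqref{eq:hnn} is reduced, or becomes so on replacing
a suffix $\gamma a^n\gamma^{-1}$ by $b^n$, and its first stable letter
is $\alpha^{-1}$. The analogous statement holds for the right side. So,
interchanging $u$ and $u'$ if necessary, $v$ has a prefix $b^n\alpha$.
Since $xb^n\alpha = x'\alpha'a^n$ in $M$, one can replace $u$ by an
equal word so that $x = x'$.

Now $v\gamma^{-1} = v'\gamma'^{-1}$. If $\gamma \neq \gamma'$, one side
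is not reduced; say $v$ has a suffix $\gamma a^n$. Since
$\gamma a^ny = b^n\gamma'y'$ in $M$, one can also arrange that
$y = y'$.

Thus $v = v'$ in $H$. Using \eqref{eq:slide}, assume that neither $v$
nor $v'$ has a factor $c_{i,j}a$. Both are then HNN normal forms, where
the right cosets of $\langle a\rangle$ are represented by the freely
reduced words not beginning with $a^{\pm1}$. Hence $v$ and $v'$ are
identical, and $u = u'$ in $M$.
\end{proof}

\section{Non-existence of Markov languages of finite type}
\label{sec:negative}

\begin{theorem}
\label{thm:negative}
The monoid $M$ admits no Markov language of finite type. In particular,
it has no finite complete rewriting system.
\end{theorem}

\begin{proof}
Assume that $L = D^* - D^*FD^*$ is a Markov language for $M$, with $F$
finite. In outline, the argument runs as follows:
\begin{enumerate}
\item In the representative of $b^nc_{i,j}$, the letter that accounts
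  for $c_{i,j}$ lies near the left end or near the right end. Which end
  may depend on $n$. (Lemma~\ref{lem:oneside}.)
\item By \eqref{eq:left}, for each $i$, on average at most one of the
  three $c_{i,j}$ lies to the right. By \eqref{eq:right}, for each $j$,
  on average at most one of the two $c_{i,j}$ lies to the left.
  (Lemma~\ref{lem:density}.)
\item This accounts for at most five of the six generators $c_{i,j}$.
\end{enumerate}

Discard from $D$ the letters that occur in no word of $L$. The
remaining letters lie in $L$, as does $\emptyword$, so none of them
represents the identity. Let $D_a$ and $D_b$ be the sets of letters
representing powers of $a$ and of $b$. By the observations in
\S~\ref{sec:monoid}:
\begin{itemize}
\item a word representing $b^n$ lies in $D_b^*$;
\item a word representing $x_{i,j}b^n$ consists of a letter
  representing an element of $x_{i,j}b^*$ followed by a word in
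  $D_b^*$;
\item a word representing $b^nc_{i,j}$ has the form $u\omega v$, where
  $u \in D_b^*$, $v \in D_a^*$, and $\omega$ is a letter representing
  an element of $b^*c_{i,j}$.
\end{itemize}

Let $\mu$ exceed the length of every word in $F$ and the number of
states of a deterministic automaton for $L$. If a word in $L$ has two
disjoint factors of length $\mu$, then each contains the label of a
non-empty loop on the accepting path. These two loops can be deleted or
repeated independently without leaving $L$.

\begin{lemma}
\label{lem:beta}
There is a letter $\beta \in D_b$ such that, in every word of
$L \cap D_b^*$, each letter outside the first $\mu$ and the last $\mu$
positions is $\beta$.
\end{lemma}

\begin{proof}
Suppose $e \in D_b^+$ and $e^* \subseteq L$. The cyclic permutations of
$e$ are factors of $e^2$ and all represent $\elt{e}$, so they coincide.
Hence $e$ is a power of a letter. Moreover, at most one letter
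$\beta \in D_b$ satisfies $\beta^* \subseteq L$, because any two
letters of $D_b$ have positive powers representing the same element.

Let $w \in L \cap D_b^*$ have length at least $2\mu$; such words exist
since the powers of $b$ are distinct. Write $w = uew'fv$, where $e,f$
are non-empty, $|ue|,|fv| \leq \mu$, and $ue^*w'f^*v \subseteq L$. By
the previous paragraph, $\beta$ exists and $e = \beta^k$, $f = \beta^l$
for some $k,l \geq 1$. The words $ue^lw'v$ and $uw'f^kv$ lie in $L$ and
represent the same element. So $\beta^{kl}w' = w'\beta^{kl}$ as words,
whence $w' \in \beta^*$.
\end{proof}

\begin{lemma}
\label{lem:oneside}
If $u\omega v \in L$ represents $b^nc_{i,j}$, with $u \in D_b^*$ and
$v \in D_a^*$, then $|u| < \mu$ or $|v| < \mu$.
\end{lemma}

\begin{proof}
Otherwise $u$ contains a loop representing some $b^k$ and $v$ contains
a loop representing some $a^l$, with $k,l \geq 1$. Inserting $l$ extra
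copies of the first loop, or $k$ extra copies of the second, gives two
different words in $L$ representing $b^{n+kl}c_{i,j}$.
\end{proof}

The \defterm{density} of a subset $Z \subseteq L$ is
\[
\lim_{n\to\infty} \frac{1}{n}\,
\bigl|\{w \in Z : \lambda(\elt{w}) \leq n\}\bigr|,
\]
when this limit exists. For $g,h \in M$, let $L(g,h)$ be the set of
representatives in $L$ of the elements $gb^nh$ with $n \geq 0$. This
set has density $1$. By Lemma~\ref{lem:oneside}, $L(1,c_{i,j})$ is the
union of the set $R_{i,j}$ of its words $u\omega v$ with $|v| < \mu$
and the set $R'_{i,j}$ of those with $|u| < \mu$.

\begin{lemma}
\label{lem:density}
The sets $R_{i,j}$ and $R'_{i,j}$ have densities $\rho_{i,j}$ and
$\rho'_{i,j}$, and
\[
\sum_{j \in J} \rho_{i,j} \leq 1 \quad (i \in I), \qquad
\sum_{i \in I} \rho'_{i,j} \leq 1 \quad (j \in J).
\]
\end{lemma}

\begin{proof}
For $g \in \{1,x_{i,j}\}$ and $h \in \{1,c_{i,j}\}$, put
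\begin{align*}
U_g &= \{u \in D^* - D^*\beta : u\beta^\mu \in L(g,1)\},\\
V_h &= \{v \in D^* - \beta D^* : \beta^\mu v \in L(1,h)\},\\
Z(g,h) &= \{u\beta^kv : u \in U_g,\ v \in V_h,\ k \geq 3\mu\}.
\end{align*}
Words in $U_g$ represent elements of $gb^*$, and words in $V_h$
represent elements of $b^*h$. Any factor of $u\beta^kv$ of length at
most $\mu$ is a factor of $u\beta^\mu$ or of $\beta^\mu v$, and so is
not in $F$. Therefore $Z(g,h) \subseteq L(g,h)$. [This is where the
finiteness of $F$ is essential.]

By Lemma~\ref{lem:beta}, words in $U_g$ and $V_1$ have length at most
$\mu+1$. A word in $V_{c_{i,j}}$ has the form $v_1\omega v_2$, with
$|v_1| \leq \mu$ by Lemma~\ref{lem:beta} and $|v_2| < \mu$ by
Lemma~\ref{lem:oneside}. So all the sets $U_g$ and $V_h$ are finite,
and a word of $Z(g,h)$ has just one maximal run of letters $\beta$ of
length at least $3\mu$. The word thus determines $u$, $k$, and $v$.
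Writing $d = \lambda(\elt{\beta})$, it follows that
\begin{equation}
\label{eq:density}
Z(g,h) \text{ has density } |U_g|\,|V_h|/d.
\end{equation}

By Lemma~\ref{lem:beta}, every sufficiently long word in $L(g,1)$ has a
run of at least $3\mu$ letters $\beta$. Since $L$ is closed under
taking factors, such a word lies in $Z(g,1)$. Hence $Z(g,1)$ has
density $1$, so that $|U_g|\,|V_1| = d$. In particular,
\begin{equation}
\label{eq:samesize}
|U_{x_{i,j}}| = |U_1|.
\end{equation}

For the same reason, every sufficiently long word in $R_{i,j}$ lies in
$Z(1,c_{i,j})$, while $Z(1,c_{i,j}) \subseteq R_{i,j}$ by
Lemma~\ref{lem:oneside}. So $\rho_{i,j}$ exists and is the density of
$Z(1,c_{i,j})$. By \eqref{eq:density} and \eqref{eq:samesize}, it is
also the density of $Z(x_{i,j},c_{i,j})$.

Fix $i$. The three sets $Z(x_{i,j},c_{i,j})$ are pairwise disjoint,
since the first letter of a word in the $j$-th set represents an
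element of $x_{i,j}b^*$. By \eqref{eq:long}, all three lie in
$L(x_{i,1},c_{i,1})$, which has density $1$. This proves the first
inequality.

For the second, apply the left--right dual of Lemma~\ref{lem:beta} and
of the argument above, with $a$ and $y_{i,j}$ in place of $b$ and
$x_{i,j}$. For fixed $j$, this yields two disjoint sets, of densities
$\rho'_{1,j}$ and $\rho'_{-1,j}$, consisting of representatives of the
elements $c_{i,j}a^ny_{i,j}$. By \eqref{eq:long} these elements do not
depend on $i$, so both sets lie in a single set of density $1$.
\end{proof}

Since $R_{i,j} \cup R'_{i,j}$ has density $1$,
Lemma~\ref{lem:density} gives
\[
6 \leq \sum_{i \in I}\sum_{j \in J} (\rho_{i,j} + \rho'_{i,j})
\leq |I| + |J| = 5.
\]
This contradiction completes the proof.
\end{proof}

\section{Rewriting with labels}
\label{sec:labels}

The difficulty exposed in \S~\ref{sec:negative} is that the direction
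in which $c_{i,j}$ ought to move depends on a letter from $X$ that may
be arbitrarily far away. This section shows that it is enough to know
the sign of that letter.

For $s \in I$, let $\rel{R}_s$ consist of the following rules, where
$j \in J$:
\begin{align*}
b\,c_{s,j} &\to c_{s,j}\,a, &
x_{s,j}\,c_{s,j} &\to x_{s,1}\,c_{s,1} \quad (j \neq 1),\\
c_{-s,j}\,a &\to b\,c_{-s,j}, &
c_{-s,j}\,y_{-s,j} &\to c_{s,j}\,y_{s,j}.
\end{align*}
Let $\rel{R}_0$, which is needed only in \S~\ref{sec:direct}, consist
of the rules
\[
c_{i,j}\,a \to b\,c_{i,j}, \qquad
c_{-1,j}\,y_{-1,j} \to c_{1,j}\,y_{1,j} \qquad (i \in I,\ j \in J).
\]

\begin{definition}
A \defterm{labelling} of a word $z_1\cdots z_n$ over $A$ is a sequence
$\sigma = (s_1,\ldots,s_n)$ with entries in $\{-1,0,1\}$. A
\defterm{$\sigma$-step at $k$} rewrites $z_kz_{k+1}$ by a rule of
$\rel{R}_{s_k}$; the labelling stays fixed. A word is
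\defterm{$\sigma$-reduced} if it admits no $\sigma$-step. The labelling
is \defterm{admissible} if:
\begin{enumerate}
\item whenever $z_k \in X$, the label $s_k$ is the sign of $z_k$;
\item whenever $k \geq 2$, $z_k \notin X$, and $s_{k-1} \neq 0$, one has
  $s_k = s_{k-1}$.
\end{enumerate}
\end{definition}

Admissibility depends only on the positions and signs of the letters
from $X$, and hence only on the element of $M$ that the word
represents.

\begin{proposition}
\label{prop:terminate}
For any labelling $\sigma$, admissible or not, every sequence of
$\sigma$-steps is finite.
\end{proposition}

\begin{proof}
A step using \eqref{eq:left} lowers the number of letters $x_{i,j}$
with $j \neq 1$, and no step raises it. So it suffices to consider
sequences without such steps. Every step involves exactly one letter
$c_{i,j}$. Follow one such letter $c$ along the sequence, allowing its
subscripts to change.

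Suppose $c$ has just moved to the left, or has just taken part in a
step using \eqref{eq:right}. Its right-hand neighbour then lies in
$\{a\} \cup Y$, and can be altered only by a step involving $c$. A
further step on this pair would reverse the preceding one at the same
position, and no $\rel{R}_s$ contains both a rule and its reverse. So
the next step involving $c$, if there is one, moves it to the left.

Thus $c$ makes some moves to the right, then at most one step using
\eqref{eq:right}, and then some moves to the left. The length of the
word is constant, so there are finitely many steps in all.
\end{proof}

\begin{proposition}
\label{prop:unique}
If $\sigma$ is admissible for $m \in M$, then exactly one word
representing $m$ is $\sigma$-reduced.
\end{proposition}

\begin{proof}
Each $\rel{R}_s$ contains an orientation of each of the relations
\eqref{eq:slide} and \eqref{eq:right}. If a relation \eqref{eq:left}
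applies at position $k$, then $s_k = i$ by admissibility, so
$\rel{R}_{s_k}$ contains an orientation of it. Hence any two words
representing $m$ are connected by $\sigma$-steps and their reverses.

At most one step applies at any position. Suppose that steps apply at
both $k-1$ and $k$. Then $z_k$ ends one left-hand side and begins
another, so it is some $c_{i,j}$. The first step requires
$s_{k-1} = i$ and the second requires $s_k \neq i$, contrary to
admissibility. So different steps from the same word involve disjoint
positions, and they commute. The result now follows from
Proposition~\ref{prop:terminate} and Newman's lemma.
\end{proof}

For $s \in I$ and $z \in A$, let $s \cdot z$ be the sign of $z$ if
$z \in X$, and let $s \cdot z = s$ otherwise. For either choice of
$s_0 \in I$, the recursion $s_k = s_{k-1}\cdot z_k$ defines an
admissible labelling.

\begin{remark}
Fix $s_0 = 1$. A finite automaton can compute these labels while
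reading a word from the left, so the words that are reduced for their
own labelling form a Markov language for $M$. Thus
Theorem~\ref{thm:negative} fails if `of finite type' is omitted.
\end{remark}

\section{Free products}
\label{sec:free}

If $pq = 1$ in $K$, then one can insert $pq$ between two generators of
$M$ and absorb $p$ into the first and $q$ into the second. The presence
or absence of this insertion will record a label. The device is akin to
the use of a free factor to keep track of cosets in \cite{pw_index},
and to the letters carrying left and right contexts in
\cite[\S~16]{cm_markov}.

The case where $K$ has no such elements is easy, and is essentially the
observation of Pride \& Wang \cite{pw_rewriting}:

\begin{proposition}
\label{prop:nounits}
If $K$ is any monoid with no non-trivial one-sided unit, then
$M \ast K$ has no finite complete rewriting system.
\end{proposition}

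\begin{proof}
In both $M$ and $K$, a product of non-identity elements is never the
identity. So no syllable vanishes under multiplication in $M \ast K$,
and $gh \in M$ implies $g,h \in M$. Apply Lemma~\ref{lem:ideal} and
Theorem~\ref{thm:negative}.
\end{proof}

\begin{theorem}
\label{thm:free}
Let $K$ be a monoid with a finite complete rewriting system. Then
$M \ast K$ has a finite complete rewriting system if and only if $K$
has a non-trivial one-sided unit. In particular, $M \ast \zset$ has a
finite complete rewriting system, while its free factor $M$ has none.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nounits}. For sufficiency, let
$(B,\rel{S})$ be a finite complete rewriting system for $K$, and let
$p,q \in B^+$ be irreducible words with $\elt{pq} = 1$. Put
\[
p_1 = q_1 = \emptyword, \qquad p_{-1} = p, \qquad q_{-1} = q,
\]
so that $\elt{p_sq_s} = 1$ for both $s \in I$. Let $D$ consist of $B$
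together with letters $[s,z,t]$, for $s,t \in I$ and $z \in A$, where
$[s,z,t]$ represents $q_s\,z\,p_t$. Then $D$ represents a generating
set for $M \ast K$.

Every word over $D$ has the form
\begin{equation}
\label{eq:word}
u_0\,[s_1,z_1,t_1]\,u_1 \cdots u_{n-1}\,[s_n,z_n,t_n]\,u_n,
\qquad u_m \in B^*.
\end{equation}
Set $t_0 = s_{n+1} = 1$. For $0 \leq m \leq n$, call the triple
$(t_m,u_m,s_{m+1})$ the \defterm{$m$-th gap}. Its \defterm{expansion}
is the word $p_{t_m}u_mq_{s_{m+1}}$, and its \defterm{value} is the
element $k_m \in K$ that the expansion represents. The word
\eqref{eq:word} represents $k_0z_1k_1\cdots z_nk_n$.

For $k \in K$ and $e \in I$, define a \defterm{standard gap}
$\Gamma(k,e)$ of value $k$ as follows. Put
$\Gamma(1,e) = (e,\emptyword,e)$. If $k \neq 1$, start with the
irreducible word for $k$. If it has prefix $p$, delete that prefix and
put $t = -1$; otherwise put $t = 1$. If what remains has suffix $q$,
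delete that suffix and put $s = -1$; otherwise put $s = 1$. With $u$
the resulting word, put $\Gamma(k,e) = (t,u,s)$.

Let $\nu$ exceed $|p|$ and the length of every left-hand side in
$\rel{S}$. Let $\rel{T}$ consist of $\rel{S}$ and the following rules,
in which $u$ ranges over the words in $B^*$ of length at most $\nu$,
and $\Rightarrow$ denotes one application of a rule of $\rel{S}$:
\begin{align}
[s,z,1]\,p &\to [s,z,-1], \label{eq:f1}\\
q\,[1,z,t] &\to [-1,z,t], \label{eq:f2}\\
[s,z,-1]\,u &\to [s,z,1]\,v \qquad\text{if } pu \Rightarrow v, \label{eq:f3}\\
u\,[-1,z,t] &\to v\,[1,z,t] \qquad\text{if } uq \Rightarrow v, \label{eq:f4}\\
[s,z,t]\,u\,[s',z',t'] &\to [s,z,\hat t\,]\,\hat u\,[\hat s,z',t'], \label{eq:f5}\\
[s,z,t]\,[t,z',t'] &\to [s,\tilde z,t]\,[t,\tilde z',t']. \label{eq:f6}
\end{align}
In \eqref{eq:f5},
$(\hat t,\hat u,\hat s) = \Gamma(\elt{p_tuq_{s'}},\,s\cdot z)$, and the
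rule is included only if this triple differs from $(t,u,s')$. In
\eqref{eq:f6}, $zz' \to \tilde z\tilde z'$ is a rule of $\rel{R}_t$.
The system $\rel{T}$ is finite and its rules hold in $M \ast K$.

\begin{lemma}
The system $(D,\rel{T})$ is noetherian.
\end{lemma}

\begin{proof}
Consider a sequence of reductions starting from \eqref{eq:word}. Every
rule preserves $n$, the values $k_m$, and the maps
$s \mapsto s\cdot z_m$. Rules \eqref{eq:f6} change no gap, and each
other rule changes exactly one gap.

No rule from $\rel{S}$ or \eqref{eq:f1}--\eqref{eq:f4} applies to a
standard gap. Indeed, all these rules need a letter from $B$ in the
gap, because $p$ and $q$ are irreducible, and $\Gamma(1,e)$ has no such
letter. For $k \neq 1$, the expansion of $\Gamma(k,e)$ is irreducible,
which excludes $\rel{S}$, \eqref{eq:f3}, and \eqref{eq:f4}. The choice
of $t$ and $s$ excludes \eqref{eq:f1} and \eqref{eq:f2}.

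We show by induction on $m$ that the $m$-th gap changes only finitely
often. Pass to a point after which the earlier gaps are constant. If
$m \geq 1$, then $s_m\cdot z_m$ is constant from this point on. Should
\eqref{eq:f5} subsequently be applied to the $m$-th gap, that gap
becomes $\Gamma(k_m,s_m\cdot z_m)$ and never changes again. Otherwise,
each change to the gap either applies one rule of $\rel{S}$ to its
expansion, or preserves the expansion and shortens $u_m$. Since
$\rel{S}$ is noetherian, there are finitely many such changes.

So eventually all gaps are constant and only rules \eqref{eq:f6} are
used. These perform $\sigma$-steps on $z_1\cdots z_n$ for the fixed
labelling $\sigma = (t_1,\ldots,t_n)$. By
Proposition~\ref{prop:terminate}, the sequence is finite.
\end{proof}

\begin{lemma}
An irreducible word over $D$ is determined by the element it
represents.
\end{lemma}

\begin{proof}
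Suppose that \eqref{eq:word} is irreducible and represents $g$. The
syllables of $g$ lying in $M$ are represented by the maximal factors
$z_l\cdots z_m$ with $k_l = \cdots = k_{m-1} = 1$. Hence $g$ determines
$n$, the values $k_0,\ldots,k_n$, and the positions and signs of those
$z_m$ that lie in $X$. If $n = 0$, the result follows from the
completeness of $\rel{S}$, so let $n \geq 1$.

The expansion of the zeroth gap is irreducible, since no rule from
$\rel{S}$ or \eqref{eq:f4} applies. Since \eqref{eq:f2} does not apply,
$s_1 = -1$ exactly when this expansion has suffix $q$. So $k_0$
determines the zeroth gap. Symmetrically, $k_n$ determines the $n$-th
gap.

Let $0 < m < n$. We claim that the $m$-th gap is
$\Gamma(k_m,s_m\cdot z_m)$. If $|u_m| \leq \nu$, this holds because
\eqref{eq:f5} does not apply. If $|u_m| > \nu$, then a left-hand side
from $\rel{S}$ occurring in the expansion cannot meet both $p_{t_m}$
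and $q_{s_{m+1}}$, so it would make a rule from $\rel{S}$,
\eqref{eq:f3}, or \eqref{eq:f4} applicable. The expansion is therefore
irreducible, and $k_m \neq 1$ because the expansion is non-empty. Since
$|u_m| > |p|$ and \eqref{eq:f1} does not apply, $t_m = -1$ exactly when
the expansion has prefix $p$. Since \eqref{eq:f2} does not apply,
$s_{m+1} = -1$ exactly when $u_mq_{s_{m+1}}$ has suffix $q$. This
proves the claim.

Working from left to right, one sees that $g$ determines every gap. It
remains to recover the letters $z_m$. Let $z_l\cdots z_m$ represent a
syllable of $g$. By the claim, $t_h = s_{h+1} = s_h\cdot z_h$ and
$u_h = \emptyword$ for $l \leq h < m$. So
$\sigma = (s_l\cdot z_l,\ldots,s_m\cdot z_m)$ is an admissible
labelling, and it is determined by $g$. The word $z_l\cdots z_m$ is
$\sigma$-reduced because \eqref{eq:f6} does not apply. By
Proposition~\ref{prop:unique}, it too is determined by $g$.
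\end{proof}

By Lemma~\ref{lem:criterion}, $(D,\rel{T})$ is a finite complete
rewriting system for $M \ast K$. The final assertion follows from
Theorem~\ref{thm:negative}, since free reduction is a finite complete
rewriting system for $\zset$.
\end{proof}

\section{Direct products}
\label{sec:direct}

In a direct product, conjugating a generator of $M$ by a unit of the
other factor has no effect, so labels must be stored differently. Here
the label of a letter will be its second coordinate.

\begin{theorem}
\label{thm:direct}
The monoid $M \times \zset$ has a finite complete rewriting system,
while its direct factor $M$ has none.
\end{theorem}

\begin{proof}
Let $D$ consist of letters $\tau_e$ representing $(1_M,e)$, for
$e \in I$, and letters $[z,s]$ representing $(z,s)$, for $z \in A$ and
$s \in \{-1,0,1\}$, where $s$ must be the sign of $z$ if $z \in X$.
Then $D$ represents a generating set. Take the following rules, in
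which $e \in I$:
\begin{align}
\tau_e\tau_{-e} &\to \emptyword, \label{eq:d1}\\
[z,s]\,\tau_e &\to \tau_e\,[z,s], \label{eq:d2}\\
\tau_e\,[z,s] &\to [z,s+e]
  && (z \notin X,\ s \neq e), \label{eq:d3}\\
[z,e]\,[z',s] &\to [z,0]\,[z',s+e]
  && (z,z' \notin X,\ s \neq e), \label{eq:d4}\\
[z,e]\,[z',s] &\to \tau_{-e}\,[z,e]\,[z',s+e]
  && (z \in X,\ z' \notin X,\ s \neq e), \label{eq:d5}\\
[z,s]\,[z',s'] &\to [\tilde z,s]\,[\tilde z',s']
  && (zz' \to \tilde z\tilde z' \text{ in } \rel{R}_s). \label{eq:d6}
\end{align}
All of them hold in $M \times \zset$. We verify the other hypotheses of
Lemma~\ref{lem:criterion}.

Consider a sequence of reductions. The letters $[z,s]$ with $z \in X$
divide each word into a fixed number of possibly empty compartments,
each containing a fixed number of bracketed letters. Assign each
application of \eqref{eq:d1}--\eqref{eq:d5} to the compartment
containing the last letter of its left-hand side. It affects no other
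compartment, except possibly by adding a letter $\tau_{\pm1}$ to the
preceding one. Rules \eqref{eq:d6} change neither the labels nor the
letters $\tau_{\pm1}$.

Suppose that some compartment is assigned infinitely many applications,
and take the rightmost such compartment. Eventually it receives no more
letters $\tau_{\pm1}$. Rules \eqref{eq:d1}--\eqref{eq:d3} remove such
letters from it or move them to the left, so these rules are applied
there only finitely often. Afterwards, \eqref{eq:d4} preserves the sum
of the labels in the compartment, and \eqref{eq:d5} adds to this sum
the fixed sign $e$ of the preceding letter from $X$. The sum is
bounded, so \eqref{eq:d5} is applied there only finitely often.
Finally, \eqref{eq:d4} lexicographically lowers the sequence of
absolute values of the labels, and so is also applied only finitely
often. This is a contradiction. Hence eventually only rules
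\eqref{eq:d6} are used, and Proposition~\ref{prop:terminate} shows that
the system is noetherian.

An irreducible word has the form
$\tau_e^k\,[z_1,s_1]\cdots[z_n,s_n]$ with $k \geq 0$. Its labelling
$\sigma = (s_1,\ldots,s_n)$ is admissible, since \eqref{eq:d4} and
\eqref{eq:d5} do not apply, and $z_1\cdots z_n$ is $\sigma$-reduced.
Suppose the word represents $(m,r)$. Let $z_1\cdots z_h$ be the longest
prefix of $z_1\cdots z_n$ with no letter from $X$. Then $m$ determines
$h$ and, by admissibility, $s_{h+1},\ldots,s_n$. So $(m,r)$ determines
the integer
\[
r' = ke + s_1 + \cdots + s_h.
\]
The sequence $s_1,\ldots,s_h$ consists of zeros followed by a constant
non-zero label, where either part may be empty. If $k > 0$, all its
terms equal $e$, since \eqref{eq:d3} does not apply. Consequently
$k = \max\{|r'| - h,0\}$, exactly $\min\{|r'|,h\}$ of these labels are
non-zero, and these labels (and $e$, if $k > 0$) have the sign of $r'$.
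Thus $(m,r)$ determines $\tau_e^k$ and $\sigma$. By
Proposition~\ref{prop:unique}, it determines the whole word.
\end{proof}

This proof uses the fact that $\zset$ is infinite.

\begin{question}
If $Q$ is a finite group and $P \times Q$ has a finite complete
rewriting system, must the monoid $P$ have one?
\end{question}

\section{Submonoids of finite index}
\label{sec:index}

Having a finite complete rewriting system passes to subsemigroups with
finite complement \cite{wong_wong}. For index in the sense of cosets,
which is the notion that specializes to the index of a subgroup, the
outcome is the opposite:

\begin{theorem}
\label{thm:index}
Let $Q$ be a non-trivial finite group. There is a group-embeddable
monoid $N$, containing $Q$ as a group of units, and a submonoid $P$,
such that $N$ is the disjoint union of the cosets $Pg = gP$ for
$g \in Q$, and such that $N$ has a finite complete rewriting system but
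$P$ does not.
\end{theorem}

\begin{proof}
Let $N = M \ast Q$. By Proposition~\ref{prop:embed}, $N$ embeds into
the group $(\zset \times F_5) \ast F_6 \ast Q$. The multiplication
table of $Q$ gives a finite complete rewriting system for $Q$, so $N$
has one by Theorem~\ref{thm:free}.

Let $P$ be the free product of copies of $M$ indexed by $Q$, and let
$Q$ act on $P$ by permuting the copies regularly. In the semidirect
product $P \rtimes Q$, all the copies are conjugates of a single one.
Eliminating the generators of the other copies from its presentation
shows that $P \rtimes Q \cong N$, which gives the decomposition into
cosets.

Finally, $P = M \ast K$, where $K$ is a free product of $|Q|-1$ copies
of $M$. The defining relations of $K$ preserve length, so $K$ has no
non-trivial one-sided unit. By Proposition~\ref{prop:nounits}, $P$ has
no finite complete rewriting system.
\end{proof}

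The proof of Theorem~\ref{thm:negative} rests on knowing every
factorization of the elements $b^nc_{i,j}$, and there is no such
control in a group. So the following questions, considered in
\cite{pw_index}, remain. Theorems~\ref{thm:free} and \ref{thm:index}
show that a positive answer cannot come from an argument valid for all
submonoids of groups.

\begin{question}
Does having a finite complete rewriting system pass from a group to its
free factors? Does it pass to its subgroups of finite index?
\end{question}

\begin{thebibliography}{CGM17}

\bibitem[BO93]{book_otto}
R.~V. Book \& F.~Otto.
\textit{String-Rewriting Systems}.
Springer, 1993.

\bibitem[CGM17]{cgm}
A.~J. Cain, R.~D. Gray, \& A.~Malheiro.
`On finite complete rewriting systems, finite derivation type, and
automaticity for homogeneous monoids'.
\textit{Inform. and Comput.}, 255 (2017).

\bibitem[CM12]{cm_markov}
A.~J. Cain \& V.~Maltcev.
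`Markov semigroups, monoids, and groups'.
arXiv preprint, February 2012.

\bibitem[GL26]{gray_linton}
R.~D. Gray \& M.~Linton.
`Finite complete rewriting systems for graphs of free groups with
applications to free-by-cyclic, one-relator, and three-manifold groups'.
arXiv:2607.07496, 2026.

\bibitem[GS93]{groves_smith}
J.~R.~J. Groves \& G.~C. Smith.
`Soluble groups with a finite rewriting system'.
\textit{Proc. Edinburgh Math. Soc.}, 36 (1993).

\bibitem[KN85]{kapur_narendran}
D.~Kapur \& P.~Narendran.
`A finite Thue system with decidable word problem and without
equivalent finite canonical system'.
\textit{Theoret. Comput. Sci.}, 35 (1985).

\bibitem[LS77]{lyndon_schupp}
R.~C. Lyndon \& P.~E. Schupp.
\textit{Combinatorial Group Theory}.
Springer, 1977.

\bibitem[OK97]{otto_kobayashi}
F.~Otto \& Y.~Kobayashi.
`Properties of monoids that are presented by finite convergent
string-rewriting systems: a survey'.
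In \textit{Advances in Algorithms, Languages, and Complexity}.
Kluwer, 1997.

\bibitem[Ott99]{otto_modular}
F.~Otto.
`Modular properties of monoids and string-rewriting systems'.
In \textit{Algebraic Engineering}. World Scientific, 1999.

\bibitem[PW00a]{pw_rewriting}
S.~J. Pride \& J.~Wang.
`Rewriting systems, finiteness conditions and associated functions'.
In \textit{Algorithmic Problems in Groups and Semigroups}.
Birkh\"auser, 2000.

\bibitem[PW00b]{pw_index}
S.~J. Pride \& J.~Wang.
`Subgroups of finite index in groups with finite complete rewriting
systems'.
\textit{Proc. Edinburgh Math. Soc.}, 43 (2000).

\bibitem[SOK94]{sok}
C.~C. Squier, F.~Otto, \& Y.~Kobayashi.
`A finiteness condition for rewriting systems'.
\textit{Theoret. Comput. Sci.}, 131 (1994).

\bibitem[Squ87]{squier}
C.~C. Squier.
`Word problems and a homological finiteness condition for monoids'.
\textit{J. Pure Appl. Algebra}, 49 (1987).

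\bibitem[WW11]{wong_wong}
K.~B. Wong \& P.~C. Wong.
`On finite complete rewriting systems and large subsemigroups'.
\textit{J. Algebra}, 345 (2011).

\end{thebibliography}

\end{document}
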